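\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\title[Wigner crystallization in the 1D jellium]{Wigner crystallization in the 1D jellium:\\ ground states and the one-particle density}
\author{Claude}
\date{Autonomous unpublished manuscript}

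\begin{document}

\begin{abstract}
Wigner's jellium describes electrons in a homogeneous background of opposite charge. Jansen and Jung (2014) showed that the one-dimensional quantum jellium breaks translation symmetry at every density and every positive temperature. We prove that the ground state does so as well, at every density. The thermodynamic limit is uniform down to zero temperature, and the limit state is mixing and has no off-diagonal long range order. At positive temperature, we show that the period of the crystal is already visible in the one-particle density, except possibly on a closed null set of parameters. For the classical jellium we show that there are no exceptions, which removes the exceptional set in a theorem of Kunz (1974).

\medskip\noindent
Keywords: Wigner crystal, jellium, ground state, off-diagonal long range order, correlation inequalities.
\end{abstract}

\maketitle
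\tableofcontents

\section{Introduction}

Wigner \cite{Wig} predicted that electrons in a neutralizing background can arrange themselves in a lattice. His prediction concerns the quantum ground state, and the most direct signature of a lattice is a periodic modulation of the electron density. We address both points for the one-dimensional jellium with the Coulomb potential $-|x|$.

For the \emph{classical} model, Kunz \cite{Kunz} constructed the thermodynamic limit with a transfer operator. By analyticity, he showed that the one-particle density is non-constant for all inverse temperatures outside a bounded countable set; see the review \cite{Lew}. Aizenman and Martin \cite{AM} proved symmetry breaking at all temperatures by a structural argument, later developed in \cite{AGL,AJJ}. That argument does not decide whether the one-particle density is constant.

For the \emph{quantum} model, Brascamp and Lieb \cite{BL} used log-concavity to show that the one-particle density is modulated when the density is low. Jansen and Jung \cite{JJ} constructed the thermodynamic limit at all densities and positive temperatures, and showed that each shift by a non-integer multiple of the spacing changes some correlation function. They left open whether the one-particle density sees the period, whether off-diagonal long range order is absent, and whether the limit state is ergodic. Their proof uses the spectral gap of a transfer operator on paths of length $\beta$, which is not controlled as $\beta\to\infty$. Later work on inhomogeneous backgrounds \cite{Duc}, on quasi-one-dimensional systems \cite{HJJ} and on classical Riesz gases \cite{Pei} also concerns positive temperature.

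In this work we extend the crystallization theorem of \cite{JJ} to zero temperature, at all densities, and we settle the questions about off-diagonal order and ergodicity. To do so we replace the transfer operator by a combination of log-concavity, as in \cite{BL}, and stochastic monotonicity, as in the theory of Brownian line ensembles \cite{CH,CG}. The question about the one-particle density is answered completely for the classical model, through a positivity property of the correlation functions at coinciding points. For the quantum model our answer is partial: it covers positive temperatures, up to an exceptional null set which we have not shown to be empty.

Section~\ref{sec:model} contains the model and the results, and Section~\ref{sec:tools} the estimates that are uniform in the temperature. The remaining three sections contain the proofs of the theorems. Some facts on Ornstein--Uhlenbeck loops are collected in the appendix.

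\section{Model and results}\label{sec:model}

Fix a density $\rho>0$ and set $\lambda=\rho^{-1}$. For $a<b$ in $\lambda\Z$ we place $N=\rho(b-a)$ spinless fermions in $[a,b]$. Their Hamiltonian is
\[
 H_N=-\frac12\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}+U,\qquad
 U=-\sum_{j<k}|x_j-x_k|+\rho\sum_{j=1}^N\int_a^b|x_j-x|\,\dd x,
\]
acting on antisymmetric functions with Dirichlet boundary conditions. By Baxter's identity \cite{Bax}, for $x_1<\dots<x_N$,
\begin{equation}\label{eq:baxter}
 U=\rho\sum_{j=1}^N\bigl(x_j-a-\lambda(j-\tfrac12)\bigr)^2+\text{const}.
\end{equation}
For $\beta<\infty$ let $\omega^\beta_{a,b}$ be the Gibbs state, with density matrix proportional to $e^{-\beta H_N}$. Let $\omega^\infty_{a,b}$ be the ground state. It is unique, because $H_N$ is equivalent to a Dirichlet Schr\"odinger operator on the connected set $\{a<x_1<\dots<x_N<b\}$.

For a bounded interval $\Lambda$, let $\cA_\Lambda$ be the von Neumann algebra on fermionic Fock space generated by the field operators $\psi(f)$, $f\in L^2(\Lambda)$. Translation by $x$ is denoted $\alpha_x$. The $n$-particle reduced density matrix $\rho_n$ is normalized to have trace $N!/(N-n)!$ in finite volume. Its diagonal, the \emph{$n$-particle density}, is the $n$-th correlation function of the point process of particle positions; we regard it as a locally integrable function.

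\begin{theorem}[Crystallization at all temperatures, including zero]\label{thm:main}
Let $\rho>0$ and $0<\beta_0\le\beta\le\infty$.
\begin{enumerate}
\item[(i)] As $a\to-\infty$ and $b\to\infty$ in $\lambda\Z$, the states $\omega^\beta_{a,b}$ converge in norm on every $\cA_\Lambda$ to a state $\omega^\beta$. The reduced density matrices, restricted to $\Lambda^n$, converge in trace norm. Both limits are uniform in $\beta\in[\beta_0,\infty]$. In particular, $\omega^\beta\to\omega^\infty$ on every $\cA_\Lambda$ as $\beta\to\infty$.
\item[(ii)] We have $\omega^\beta\circ\alpha_\lambda=\omega^\beta$. For $\theta\notin\lambda\Z$, the point process of $\omega^\beta$ and its shift by $\theta$ are mutually singular. For every
\begin{equation}\label{eq:n}
 n\ge 35+250\,\rho^{3/2}\coth\bigl(\beta\sqrt{\rho/2}\bigr),
\end{equation}
the $n$-particle density is invariant under the shift by $\theta$ if and only if $\theta\in\lambda\Z$.
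\item[(iii)] For all $A,B\in\cA_\Lambda$,
\[
 \lim_{k\in\Z,\ |k|\to\infty}\omega^\beta(A\,\alpha_{k\lambda}B)=\omega^\beta(A)\,\omega^\beta(B).
\]
If $A$ changes the particle number by a fixed amount $q\ne0$, then
\begin{equation}\label{eq:odlro}
 |\omega^\beta(A\,\alpha_xB)|\le Ce^{-c|x|}\,\|A\|\,\|B\|\qquad(x\in\R),
\end{equation}
where $C,c>0$ depend only on $\rho$, $\beta_0$ and $\Lambda$.
\end{enumerate}
\end{theorem}

By (iii), the full quantum state is ergodic under the shifts $\lambda\Z$. Taking products of field operators in \eqref{eq:odlro}, we see that no reduced density matrix has off-diagonal long range order. For example, $\|\one_\Lambda\,\rho_1\one_{\Lambda+x}\|\le Ce^{-c|x|}$. Both properties were anticipated in \cite[Sec.~2]{JJ}.

We turn to the one-particle density of the limit state and consider its first Fourier coefficient,
\[
 \cD(\beta,\rho):=-\int_0^\lambda\rho_1(x;x)\,e^{2\pi\ii x/\lambda}\,\dd x .
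\]
This number is real by reflection symmetry. If it does not vanish, then the one-particle density is non-constant and its smallest period is $\lambda$.

\begin{theorem}[Quantum one-particle density]\label{thm:quantum}
\leavevmode
\begin{enumerate}
\item[(i)] For all $\tau,R\in(0,\infty)$, the function $\cD$ has at most finitely many zeros on the curve $\{\beta\rho^2=\tau,\ \rho\le R\}$. The one-particle density has smallest period $\lambda$ for all $(\beta,\rho)$ in an open subset of $(0,\infty)^2$ of full Lebesgue measure.
\item[(ii)] For every $\eps>0$ there is a $\delta>0$ such that $\cD(\beta,\rho)>0$ whenever $\beta/\rho\ge\eps$ and $\beta\rho^2\le\delta$.
\end{enumerate}
\end{theorem}

Fixing $\beta\rho^2$ amounts to fixing the ratio of the temperature to the Fermi temperature. Part (ii) rests on our last result. It concerns the classical jellium, whose Gibbs measure is proportional to $e^{-\beta U}$, in the same thermodynamic limit. Define $\cD_{\rm cl}$ like $\cD$, using the classical one-particle density.

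\begin{theorem}[Classical one-particle density]\label{thm:classical}
For all $\beta,\rho\in(0,\infty)$,
\[
 \cD_{\rm cl}(\beta,\rho)\ge\exp(-\pi^2\rho/\beta).
\]
Thus the classical one-particle density has smallest period $\lambda$ at every temperature and every density.
\end{theorem}

The right side is the value for independent oscillators with the energy \eqref{eq:baxter}. Imposing the order of the particles can therefore only enhance the first harmonic.

\begin{remark}
We expect that $\cD(\beta,\rho)>0$ for all $\rho>0$ and $\beta\le\infty$, but we do not prove this. At $\beta=\infty$ we know that $\cD>0$ only at low density, by the argument of \cite{BL}. For the ground state at other densities, the period is detected by the correlation functions in \eqref{eq:n}.
\end{remark}

\section{Tools}\label{sec:tools}

\subsection{Path integrals}

From now on lengths are measured in units of $\lambda$, and energies in units of $\rho^2$. Set
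\begin{equation}\label{eq:param}
 \tau=\beta\rho^2,\qquad \kappa^2=\frac{2}{\rho^{3}},\qquad
 \sigma^2=\frac{\coth(\kappa\tau/2)}{2\kappa}=\frac{\rho^{3/2}}{2\sqrt2}\coth\bigl(\beta\sqrt{\rho/2}\bigr).
\end{equation}
Label the particles from left to right by $j\in I=\{a+1,\dots,b\}$, and write
\[
 x_j=j-\tfrac12+y_j .
\]
By \eqref{eq:baxter}, the model is equivalent to the operator
\[
 h_I:=\sum_{j\in I}\Bigl(-\frac12\frac{\partial^2}{\partial y_j^2}+\frac{\kappa^2}{2}y_j^2\Bigr)
\]
at inverse temperature $\tau$, with Dirichlet conditions on the polyhedron
\begin{equation}\label{eq:constraints}
 y_j<y_{j+1}+1\quad(j,j+1\in I),\qquad y_{\min I}>-\tfrac12,\qquad y_{\max I}<\tfrac12 .
\end{equation}

We need slightly more general systems. A \emph{chain} $\sA$ consists of a finite interval $I\subset\Z$ and the constraints \eqref{eq:constraints}, where each of the last two may be omitted. An end is \emph{closed} if its constraint is present and \emph{open} otherwise. Let $H_\sA$ be the corresponding Dirichlet operator. We view its Gibbs state as a density matrix on $L^2(\R^I)$, and for $J\subset I$ we let $\Gamma_J^\sA$ be the partial trace on $L^2(\R^J)$.

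Let $\nu$ be the law of the Ornstein--Uhlenbeck loop $\gamma:[0,\tau]\to\R$ (see the appendix), and let $c_\tau=(2\sinh(\kappa\tau/2))^{-1}$. The Feynman--Kac formula, as in \cite[Sec.~3.1]{JJ}, gives
\begin{equation}\label{eq:fk}
 \Tr e^{-\tau H_\sA}=c_\tau^{|I|}\,Z(\sA),
\end{equation}
where $Z(\sA)$ is the $\nu^{\otimes I}$-probability that the loops $(\gamma_j)_{j\in I}$ satisfy the constraints at all times. Let $\P^\sA$ be $\nu^{\otimes I}$ conditioned on this event. It is invariant under rotations of time, and the law of $(y_j)=(\gamma_j(0))$ is the position distribution of the Gibbs state. We write $m_j^\sA=\E^\sA y_j$. The kernel $\Gamma_J^\sA(y,y')$ is continuous and non-negative. It is given by the same path integral, except that the paths with $j\in J$ run from $y_j$ to $y_j'$.

In the rest of this section $\tau\in[\tau_0,\infty)$, where $\tau_0=\beta_0\rho^2$. Constants may depend on $\rho$ and $\tau_0$, but not on $\tau$ or on the chain.

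We will discretize time by imposing the constraints, with non-strict inequalities, only at the times $k2^{-n}\tau$. The path integrals then become finite-dimensional integrals of Mehler kernels and indicator functions. They converge to the original ones as $n\to\infty$, because a Brownian bridge almost surely does not touch a given level without crossing it.

\subsection{Convexity and monotonicity}

We use the following facts. Marginals of log-concave functions are log-concave \cite{Pre}. Let $\mu$ be a centered Gaussian measure on $\R^d$, and let $\mu'$ be a probability measure with mean $m$ and a log-concave density with respect to $\mu$. Then $\int\phi(x-m)\,\mu'(\dd x)\le\int\phi\,\dd\mu$ for all convex $\phi$ \cite{Har}. If $\mu$ is isotropic, then $\mu'$ is the image of $\mu$ under a $1$-Lipschitz map \cite{Caf}.

\begin{lemma}[Fluctuations]\label{lem:convex}
For every chain and every function $f$ of $(y_j)_{j\in I}$ that is $1$-Lipschitz in the Euclidean norm,
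\begin{equation}\label{eq:conc}
 \Var f\le\sigma^2,\qquad \P^\sA(f-\E^\sA f\ge r)\le e^{-r^2/2\sigma^2}\quad(r\ge0).
\end{equation}
Moreover, $\E^\sA\sup_{t\le1\wedge\tau}(\gamma_j(t)-m_j^\sA)_+\le\sigma+1$.
\end{lemma}

\begin{proof}
The constraints are convex. Hence every finite-dimensional marginal of $\P^\sA$ has a log-concave density with respect to the same marginal of $\nu^{\otimes I}$. Under $\nu^{\otimes I}$ the $y_j$ are independent with variance $\sigma^2$, so \eqref{eq:conc} follows from \cite{Caf} and the Gaussian Poincar\'e and concentration inequalities. The last claim follows from \cite{Har}, applied to finite sets of times, and Proposition~\ref{prop:ou}.
\end{proof}

For non-negative functions on $\R^d$, write $f\preceq f'$ if
\[
 f(u)f'(v)\le f(u\wedge v)f'(u\vee v)\qquad\text{for all }u,v,
\]
with coordinatewise minimum and maximum. This relation is preserved when some of the variables are integrated out. For probability densities, $f\preceq f'$ implies that $f'$ stochastically dominates $f$, and $f\preceq f$ implies the FKG inequality: decreasing events are positively correlated. See \cite[Sec.~2]{KR} for these three facts.

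\begin{lemma}[Monotonicity]\label{lem:mono}
Let $\sA$ be a chain, or a pair of chains with no constraint between them. In each chain we may reverse the sign of all coordinates. Let $\sB$ arise from $\sA$ by adding loops and constraints of the type \eqref{eq:constraints}. Assume that the new constraints stay satisfied when the (signed) paths of $\sA$ are increased. Then, in the signed coordinates and for labels of $\sA$,
\[
 m_j^\sA\le m_j^\sB,\qquad \Gamma_J^\sA\preceq\Gamma_J^\sA,\qquad\Gamma_J^\sA\preceq\Gamma_J^\sB ,
\]
where kernels are viewed as functions on $\R^J\times\R^J$. Also, $\P^\sA$ satisfies the FKG inequality.
\end{lemma}

\begin{proof}
Discretize time, and let $f$ be the integrand of $\sA$. Mehler kernels and the indicator functions of the constraints satisfy $f\preceq f$. This property is preserved by products and by a global change of sign within a chain, so it holds for the whole integrand. After the additional loops are integrated out, the integrand of $\sB$ is $fG$ with $G\ge0$ non-decreasing. Hence $f\preceq fG$. Now integrate out the unwanted variables and remove the discretization.
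\end{proof}

Thus closing or extending a chain at an open left end raises the means, and doing so at an open right end lowers them. Adding a \emph{floor}, that is, a constraint $\gamma_i>-\frac12$, raises them.

\subsection{Displacements and local energy}

Lemma~\ref{lem:convex} controls the fluctuations around the means. The next lemma, which is the main step, controls the means themselves.

\begin{lemma}\label{lem:mean}
Let $\sA$ be a chain with at least two labels, and let $j$ have $\ell$ labels to its left and $r$ labels to its right. Then
\[
 |m_j^\sA|\le\frac{C}{1+\min(\ell,r)}.
\]
\end{lemma}

\begin{proof}
The reflection $\gamma_i\mapsto-\gamma_{-i}$ maps chains to chains, so it suffices to prove the upper bound. Since $m^\sA_j\le m^\sA_{j+1}+1$, we may assume that $\ell\ge1$.

Let $\sB$ be the chain on $\{1,\dots,2\ell\}$ with open ends, supplemented by floors for all $i\le\ell$. We first claim that
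\begin{equation}\label{eq:compare}
 m_i^\sB\ge0\quad\text{if }i>\ell,\qquad\qquad m_i^\sB\ge m_j^\sA\quad\text{if }i>\ell\text{ and }2\ell-i\le r .
\end{equation}
In the open chain on $\{2i-2\ell,\dots,2\ell\}$ the label $i$ is the midpoint, so its mean is zero by reflection. The system $\sB$ arises from this chain by adding floors and loops on the left. This proves the first inequality. For the second, shift the labels of $\sA$ so that $j$ becomes $i$. The first label of $\sA$ is then $i-\ell\in[1,\ell]$, and the last one is at least $2\ell$. Delete the labels beyond $2\ell$ and open the right end; this can only raise the mean. Again $\sB$ arises from the resulting chain by adding floors and loops on the left, since a closed left end is one of the floors of $\sB$. This proves \eqref{eq:compare}.

Next we tighten the constraints of $\sB$ with $i\ge\ell$ to $\gamma_i<\gamma_{i+1}+1-s$. Let $Z(s)$ be the probability that independent loops satisfy the modified constraints. The constraints are jointly convex in $(s,\gamma)$, so $\log Z(s)$ is concave by \cite{Pre}. The substitution $\gamma_i\mapsto\gamma_i+s\phi_i$, with $\phi_i=(i-\ell)_+$, restores the original constraints and gives
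\[
 Z(s)=Z(0)\,\E^\sB\exp\Bigl(-\kappa^2s\sum_i\phi_i\int_0^\tau\gamma_i(t)\,\dd t-\frac{\kappa^2s^2\tau}{2}\sum_i\phi_i^2\Bigr).
\]
We differentiate at $s=0$ and use concavity and $Z(0)\le1$:
\[
 \kappa^2\tau\sum_i\phi_i\,m_i^\sB=-(\log Z)'(0)\le-2\log Z(\tfrac12).
\]
The constraints for $s=\frac12$ hold if all loops stay in $(-\frac14,\frac14)$. Hence $Z(\frac12)\ge e^{-C\tau\ell}$ by Proposition~\ref{prop:ou}, and $\sum_i\phi_im_i^\sB\le C\ell$.

The second inequality in \eqref{eq:compare} applies to the last $D=\min(\ell,r+1)$ labels of $\sB$. Their weights $\phi_i$ add up to at least $D\ell/2$, and the other terms of the sum are non-negative. Therefore $m_j^\sA\le 2C/D$.
\end{proof}

\begin{lemma}\label{lem:energy}
There is a constant $d_0$ such that $\Tr h_J\Gamma_J^\sA\le C_{|J|}$ for every chain $\sA$ and every interval $J$ of its labels at distance at least $d_0$ from both ends.
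\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:convex} and \ref{lem:mean} there is an integer $M\ge1$ such that, in every chain with at least two labels, each loop stays below $M$ on $[0,1\wedge\tau]$ with probability at least $\frac12$. By time invariance and the FKG inequality, it stays below $M$ at all times with probability at least $2^{-\lceil\tau\rceil}$. The same holds for staying above $-M$. Put $d_0=2M+3$, and let $J'$ be $J$ enlarged by $2M$ labels on each side.

Deleting the labels in $J$ leaves two chains $\sA_-,\sA_+$ whose inner ends are open. Deleting $J'$ leaves two chains $\sA'_\pm$, and $Z(\sA_\pm)\le Z(\sA'_\pm)$. Choose numbers $(u_i)_{i\in J'}$ that decrease from $M$ to $-M$ in steps of at most $\frac12$. All constraints of $\sA$ hold if those of $\sA'_\pm$ hold, the last loop of $\sA'_-$ stays below $M$, the first loop of $\sA'_+$ stays above $-M$, and $|\gamma_i-u_i|<\frac14$ for all $i\in J'$. By Proposition~\ref{prop:ou},
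\begin{equation}\label{eq:glue}
 Z(\sA)\ge e^{-C_{|J|}\tau}\,Z(\sA_-)\,Z(\sA_+).
\end{equation}
Let $H'=H_{\sA_-}+H_{\sA_+}+\frac12h_J$. Then $H_\sA=H'+\frac12h_J$ on the form domain of $H_\sA$. We use the Gibbs state of $H_\sA$ as a trial state in the Gibbs variational principle for $H'$. Together with \eqref{eq:fk} and \eqref{eq:glue}, this yields
\[
 \frac\tau2\Tr h_J\Gamma_J^\sA\le\log\frac{\Tr e^{-\tau H'}}{\Tr e^{-\tau H_\sA}}\le C_{|J|}\tau+|J|\log\frac{c_{\tau/2}}{c_\tau}.
\]
Since $c_{\tau/2}/c_\tau=2\cosh(\kappa\tau/4)\le e^{C\tau}$, the lemma follows.
\end{proof}

\subsection{Comparison of density matrices}

Two stochastically ordered measures with the same mean are equal. The following version of this fact also controls off-diagonal matrix elements.

\begin{lemma}\label{lem:compare}
Let $J$ be a finite set, and let $\Gamma_n,\Gamma_n'$ be density matrices on $L^2(\R^J)$ with continuous non-negative kernels. Assume that
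\begin{enumerate}
\item[(a)] $\Tr h_J\Gamma_n$ and $\Tr h_J\Gamma'_n$ are bounded;
\item[(b)] $\Gamma_n\preceq\Gamma_n$ and $\Gamma_n\preceq\Gamma_n'$;
\item[(c)] $\Tr y_j(\Gamma_n'-\Gamma_n)\to0$ for every $j\in J$.
\end{enumerate}
Then $\Gamma_n-\Gamma_n'\to0$ in trace norm.
\end{lemma}

\begin{proof}
Since $h_J$ has compact resolvent, both sequences are relatively compact in trace norm. It is thus enough to show that limits $\Gamma,\Gamma'$ along a common subsequence are equal. Along this subsequence the kernels converge in $L^2$ and their diagonals $p_n,p_n'$ converge in $L^1$. We may assume that all of them converge almost everywhere.

By (b) we have $p_n\preceq p_n'$, so $p_n'$ stochastically dominates $p_n$. By (c), the expected distance in a monotone coupling tends to zero. Hence $p_n$ and $p_n'$ have the same limit $p$.

For almost every $(y,y')$, the diagonals converge to $p$ at each point whose coordinates are picked from $y$ and $y'$. This includes $y$, $y'$, $z_-=y\wedge y'$ and $z_+=y\vee y'$. If $p(y)p(y')=0$, then $\Gamma(y,y')=\Gamma'(y,y')=0$ by the Cauchy--Schwarz inequality. Otherwise $p(z_-)p(z_+)\ge p(y)p(y')>0$ by the first relation in (b). Since $(z_-,z_-)\le(y,y')\le(z_+,z_+)$, the second relation in (b) gives, in the limit,
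\[
 p(z_+)\,\Gamma'(y,y')\le\Gamma(y,y')\,p(z_+),\qquad \Gamma(y,y')\,p(z_-)\le p(z_-)\,\Gamma'(y,y').
\]
Therefore $\Gamma(y,y')=\Gamma'(y,y')$.
\end{proof}

\section{Thermodynamic limit and clustering}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We begin with labeled particles. Fix $J=\{-k,\dots,k\}$. Let $\sA_n$ be any chains containing $\{-D_n,\dots,D_n\}$, where $D_n\to\infty$, at any inverse temperatures $\tau_n\in[\tau_0,\infty)$. The chain $\sA_n$ arises from the open chain on $\{-D_n,\dots,D_n\}$ in two steps: we modify first the left end and then the right end. Lemma~\ref{lem:compare} applies to each step, with reversed signs in the second. Indeed, (a), (b) and (c) follow from Lemmas~\ref{lem:energy}, \ref{lem:mono} and \ref{lem:mean}, respectively. We conclude that
\begin{equation}\label{eq:cauchy}
 \lim_{D\to\infty}\ \sup_{\tau\ge\tau_0}\ \sup_{\sA,\sB\supset\{-D,\dots,D\}}\|\Gamma_J^\sA-\Gamma_J^\sB\|_1=0 .
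\end{equation}
For a fixed chain, the Gibbs state converges in trace norm to the ground state as $\tau\to\infty$. So the supremum in \eqref{eq:cauchy} may include $\tau=\infty$. Hence $\Gamma_J^\sA$ converges to a density matrix $\Gamma_J$, uniformly in $\tau\in[\tau_0,\infty]$. The bounds \eqref{eq:conc} and Lemma~\ref{lem:mean} likewise extend to $\tau=\infty$.

Now let $\Lambda=[-L,L]$ and $A\in\cA_\Lambda$, and let $\sA$ be the chain of the box $[a,b]$. The particle number is fixed, so we may replace $A$ by its number-conserving part, whose norm is at most $\|A\|$. Let $Q_k$ be the indicator function of $\{x_{-k}<-L,\ x_k>L\}$, where a condition on an absent label is dropped. By \eqref{eq:conc} and Lemma~\ref{lem:mean},
\begin{equation}\label{eq:tail}
 \omega^\beta_{a,b}(1-Q_k)\le C_Le^{-ck^2}.
\end{equation}
On ordered wave functions, $A$ acts only on the coordinates that lie in $\Lambda$, and it leaves the set of their labels unchanged. Thus $A$ commutes with $Q_k$. If the box is large enough, then $AQ_k$ acts as $\hat A\otimes1$, where $\hat A$ is an operator on $L^2(\R^J)$ that does not depend on the box and satisfies $\|\hat A\|\le\|A\|$. Consequently,
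\begin{equation}\label{eq:local}
 |\omega^\beta_{a,b}(A)-\Tr\hat A\,\Gamma_J^\sA|\le C_Le^{-ck^2}\|A\| .
\end{equation}
By \eqref{eq:cauchy} and \eqref{eq:local}, the states converge in norm on $\cA_\Lambda$, uniformly in $\beta$.

Finally, let $T$ be a bounded operator on the antisymmetric subspace of $L^2(\Lambda^n)$. Then $\Tr T\rho_n$ is the expectation of a number-conserving local observable whose norm is at most $m^n\|T\|$ on the sector with $m$ particles in $\Lambda$. By \eqref{eq:tail}, the probability of more than $2k$ particles in $\Lambda$ is at most $C_Le^{-ck^2}$. So $\Tr T\rho_n$ converges uniformly in $\beta$ and in $\|T\|\le1$. This is convergence in trace norm.
\end{proof}

The limit does not change when the boxes are shifted by one unit. Hence $\omega^\beta$ is invariant under this shift, and $\Gamma_{J+1}$ is the translate of $\Gamma_J$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
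We first prove \eqref{eq:odlro}. The argument plays number fluctuations against phase order, in the spirit of \cite{PS}. Let $\Lambda=[-L,L]$. We may assume that $x\ge4L+1$; negative $x$ is treated in the same way, and bounded $x$ is absorbed into $C$. Let $u$ equal $1$ on $(-\infty,L]$, vanish on $[x-L,\infty)$, and be affine in between. In a large box, put $X=\sum_ju(x_j)$.

The operator $A$ changes $X$ by $q$, while $\alpha_xB$ commutes with $X$. For $s\in\R$ let $P=\one\{|X-s|<\frac12\}$. Since $|q|\ge1$, we have $P(A\,\alpha_xB)P=0$. The Cauchy--Schwarz inequality gives
\[
 |\omega^\beta_{a,b}(A\,\alpha_xB)|\le2\|A\|\,\|B\|\;\omega^\beta_{a,b}(1-P)^{1/2}.
\]
Let $k=\lceil2x\rceil$. Outside an event of probability $Ce^{-cx^2}$ we have $x_{-k}<L$ and $x_k>x$, and then $X$ differs from $\sum_{|j|\le k}u(x_j)$ by a deterministic constant. This sum is a Lipschitz function of $(y_j)$ with constant $\sqrt{2k+1}/(x-2L)\le Cx^{-1/2}$. By \eqref{eq:conc}, we can choose $s$ so that $\omega^\beta_{a,b}(1-P)\le Ce^{-cx}$. Letting the box grow, we obtain \eqref{eq:odlro}.

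Next suppose that $A$ and $B$ both conserve the particle number. Fix $J=\{-k,\dots,k\}$, and let $\sA$ be a chain containing $\{-2n,\dots,2n\}$. Removing the constraint between $i=\lfloor n/2\rfloor$ and $i+1$ splits $\sA$ into two independent chains $\sA_-,\sA_+$. The removed constraint stays satisfied when $(-\gamma_i,\gamma_{i+1})$ is increased. So Lemma~\ref{lem:mono} applies with the signs reversed in $\sA_-$. As $n\to\infty$, the distances of $J$ and $J+n$ to all ends diverge. Lemmas~\ref{lem:mean}--\ref{lem:compare} therefore give
\[
 \bigl\|\Gamma^\sA_{J\cup(J+n)}-\Gamma_J^{\sA_-}\otimes\Gamma_{J+n}^{\sA_+}\bigr\|_1\to0,
\]
uniformly in $\sA$ and $\tau\ge\tau_0$, and hence also for $\tau=\infty$. By \eqref{eq:cauchy}, both factors converge to $\Gamma_J$, the second after relabeling. On the range of $Q_k\,\alpha_nQ_k$, the operator $A\,\alpha_nB$ acts as $\hat A\otimes\hat B$. As in \eqref{eq:local}, it follows that
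\[
 \limsup_{n\to\infty}|\omega^\beta(A\,\alpha_nB)-\omega^\beta(A)\,\omega^\beta(B)|\le C_Le^{-ck^2}\|A\|\,\|B\| .
\]
Let $k\to\infty$. Negative shifts are handled by exchanging $A$ and $B$.

For general $A$ and $B$, compress both operators to the sectors with at most $m$ particles in $\Lambda$. By \eqref{eq:tail} and the Cauchy--Schwarz inequality, the error tends to zero as $m\to\infty$, uniformly in $|n|>2L$. Each compressed operator is a finite sum of terms that change the particle number by a fixed amount. If the term of $A$ changes it, we use \eqref{eq:odlro}. If only the term of $B$ changes it, both sides vanish. The remaining case has just been treated.
\end{proof}

\section{Symmetry breaking}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Periodicity was shown above. The diagonals of the $\Gamma_J$ define a stationary law $\P$ of $(y_j)_{j\in\Z}$, and the point process of $\omega^\beta$ is $\{x_j\mid j\in\Z\}$. Under $\P$ we have $\E y_j=0$ by Lemma~\ref{lem:mean}, and \eqref{eq:conc} holds for functions of finitely many coordinates. By the Borel--Cantelli lemma,
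\begin{equation}\label{eq:lln}
 \frac1k\sum_{j=1}^ky_j\to0\qquad\text{almost surely}.
\end{equation}
Mutual singularity now follows as in \cite{AM,JJ}. Let $z_1<z_2<\cdots$ be the positive points of the configuration. By \eqref{eq:lln}, $k^{-1}\sum_{i\le k}(z_i-i+\frac12)$ converges almost surely to an integer. For the process shifted by $\theta$, the limit lies in $\theta+\Z$.

To obtain the explicit order \eqref{eq:n}, we use the particle excess function of \cite{AM,AJJ},
\[
 \cE(x):=\max\{j\mid x_j\le x\}-x .
\]
The maximum is at least $j$ if and only if $y_j\le x-j+\frac12$. So \eqref{eq:conc} gives $\P(|\cE(x)|\ge\frac12+r)\le2e^{-r^2/2\sigma^2}$. Integrating, we get $\E(|\cE(x)|-\frac12)_+^n\le2(n\sigma^2)^{n/2}$ for $n\ge2$, and hence
\begin{equation}\label{eq:moments}
 \E|\cE(x)|^n\le2\bigl(\tfrac12+\sigma\sqrt n\bigr)^n .
\end{equation}

We claim that $\cE(x)$ is a limit of linear statistics. For integers $R\ge1$,
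\[
 S_R(x):=\frac R2-\sum_{j:\,x<x_j\le x+R}\Bigl(1-\frac{x_j-x}{R}\Bigr)=\cE(x)-\frac1R\int_x^{x+R}\cE(u)\,\dd u .
\]
The integral of $\cE$ from $x_j$ to $x_{j+1}$ equals $\frac12(y_j^2-y_{j+1}^2)-\frac12(y_j+y_{j+1})$. The law of the integral from $x_R$ to $x+R$ does not depend on $R$. By \eqref{eq:lln}, the average of $\cE$ over $[x,x+R]$ therefore tends to zero in probability. By \eqref{eq:moments} it is bounded in every $L^p$. Thus $S_R(x)\to\cE(x)$ in every $L^p$ with $p<\infty$.

Now let $n$ satisfy \eqref{eq:n}, and suppose that the $n$-particle density is invariant under a shift $\theta\notin\Z$. Replacing $\theta$ by a multiple, we may assume that its distance from $\Z$ is at least $\frac13$. The densities of lower order are invariant as well. Indeed, by \eqref{eq:moments} the number of particles per unit length in a long interval tends to $1$ in $L^2$, so the density of order $m-1$ is recovered from that of order $m$ by averaging one variable over long intervals.

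It follows that $S_R(0)$ and $S_R(\theta)$ have the same moments up to order $n$, and then so do $\cE(0)$ and $\cE(\theta)$. But $e^{2\pi\ii\cE(x)}=e^{-2\pi\ii x}$. Taylor's formula, \eqref{eq:moments} and $n!\ge(n/e)^n$ give
\[
 \sqrt3\le\bigl|\E e^{2\pi\ii\cE(0)}-\E e^{2\pi\ii\cE(\theta)}\bigr|
 \le4\,\frac{(2\pi)^n}{n!}\bigl(\tfrac12+\sigma\sqrt n\bigr)^n
 \le4\Bigl(\frac{\pi e}{n}+\frac{2\pi e\sigma}{\sqrt n}\Bigr)^n .
\]
By \eqref{eq:n} and \eqref{eq:param} we have $n\ge35$ and $n\ge700\sigma^2$. The right side is then at most $4\cdot0.9^{35}<1$, a contradiction.
\end{proof}

\section{The one-particle density}

The one-particle density is the periodization of the density of $x_0=y_0-\frac12$, and the law of $y_0$ is even. Hence
\begin{equation}\label{eq:D}
 \cD=\E\cos(2\pi y_0),
\end{equation}
and similarly for $\cD_{\rm cl}$. We use the parameters $\tau=\beta\rho^2$ and $g=\beta/\rho=\kappa^2\tau/2$. In these parameters the classical model is the case $\tau=0$.

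We first write the transfer operators of \cite{Kunz} and \cite{JJ} on a common space. Let $\xi$ be a standard Brownian bridge on $[0,1]$. Equip the pairs $(y,\xi)$ with the product of Lebesgue measure and the law of $\xi$. For $g>0$ and $0\le\tau<\infty$ set
\[
 \gamma=y+\sqrt\tau\,\xi,\qquad w(y,\xi)=\exp\Bigl(-\frac g2\int_0^1\gamma(t)^2\,\dd t\Bigr).
\]
Let $\K_{g,\tau}$ be the operator on $L^2$ with kernel
\[
 w(y,\xi)\;\one\{\gamma(t)<\gamma'(t)+1\text{ for all }t\}\;w(y',\xi').
\]
It is Hilbert--Schmidt and irreducible, and its kernel is positive on $S\times S$ for the set $S=\{\|\gamma\|_\infty<\frac12\}$, which has positive measure. By the Krein--Rutman theorem, its spectral radius $z>0$ is an algebraically simple eigenvalue with strictly positive left and right eigenfunctions, and the rest of the spectrum lies in a smaller disc; see \cite[App.~A]{Kunz}, \cite[Sec.~3.2]{JJ} and \cite[Ch.~V]{Sch}. Let $\Pi_{g,\tau}$ be the corresponding rank-one spectral projection.

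Let $V$ be multiplication by $\cos(2\pi y)$, and let $F=w\one\{\gamma>-\frac12\}$ and $G=w\one\{\gamma<\frac12\}$. In a box with $\ell$ particles to the left of particle $0$ and $r$ to its right, the expectation of $\cos(2\pi y_0)$ is $\langle F,\K^\ell V\K^rG\rangle/\langle F,\K^{\ell+r}G\rangle$. Its limit is
\[
 d(g,\tau):=\Tr V\Pi_{g,\tau}.
\]
Thus $d(g,\tau)=\cD$ for $\tau>0$, and $d(g,0)=\cD_{\rm cl}$.

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
For $\tau=0$ the right eigenfunction has the form $e^{-gy^2/2}f(y)$, where
\begin{equation}\label{eq:eigen}
 z f(y)=\int_{y-1}^\infty e^{-gs^2}f(s)\,\dd s .
\end{equation}
The function $f$ is positive, bounded and continuously differentiable. The left eigenfunction is $e^{-gy^2/2}f(-y)$. For $n\ge1$ define
\[
 p_n(y):=z^{1-n}\,f\Bigl(-y-\frac{n-1}2\Bigr)f\Bigl(y-\frac{n-1}2\Bigr)\prod_{j=1}^n\exp\Bigl(-g\Bigl(y+\frac{n+1}2-j\Bigr)^2\Bigr).
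\]
We normalize $f$ so that $p_1$ is the probability density of $y_0$. The function $p_n$ is the weight of $n$ consecutive particles that occupy the same point and have average displacement $y$. It is even and positive, and $p_n(y)\le C^ne^{-gny^2}$.

By \eqref{eq:eigen}, $zf'(y)=-e^{-g(y-1)^2}f(y-1)$. Differentiating one of the two factors $f$ therefore attaches one more particle on that side, which moves the average displacement by $\frac12$. This gives the BBGKY-type identity
\[
 p_n'(y)+2gny\,p_n(y)=p_{n+1}(y+\tfrac12)-p_{n+1}(y-\tfrac12).
\]
The Fourier transforms $\varphi_n(k)=\int e^{\ii ky}p_n(y)\,\dd y$ are real and satisfy
\[
 2gn\,\varphi_n'(k)+k\,\varphi_n(k)=2\sin(k/2)\,\varphi_{n+1}(k).
\]
Solving this equation, we find
\begin{equation}\label{eq:duhamel}
 \varphi_n(k)=e^{-k^2/4gn}\varphi_n(0)+\frac1{gn}\int_0^ke^{-(k^2-s^2)/4gn}\sin(s/2)\,\varphi_{n+1}(s)\,\dd s .
\end{equation}
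The first term is positive, and $\sin(s/2)\ge0$ on $[0,2\pi]$. Let $\delta_n$ be the maximum of the negative part of $\varphi_n$ on $[0,2\pi]$. Since $\int_0^{2\pi}\sin(s/2)\,\dd s=4$, Eq.~\eqref{eq:duhamel} gives $\delta_n\le\frac4{gn}\delta_{n+1}$. Also $\delta_m\le\varphi_m(0)\le C^m$. Hence
\[
 \delta_n\le\Bigl(\frac4g\Bigr)^{m-n}\frac{(n-1)!}{(m-1)!}\,C^m\longrightarrow0\qquad(m\to\infty).
\]
So every $\varphi_n$ is non-negative on $[0,2\pi]$. Now \eqref{eq:duhamel} with $n=1$ and $k=2\pi$ yields $\cD_{\rm cl}=\varphi_1(2\pi)\ge e^{-\pi^2/g}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
We adapt the analyticity argument of \cite{Kunz}. The function $w$ is pointwise continuous in $(g,\tau)\in(0,\infty)\times[0,\infty)$. So is its norm, because
\[
 \|w\|_2^2=\sqrt{\pi/g}\;\E\exp\Bigl(-g\tau\Bigl[\int_0^1\xi^2-\Bigl(\int_0^1\xi\Bigr)^2\Bigr]\Bigr).
\]
Hence $w$ is continuous with values in $L^2$. At any given $\tau$, the indicator function in the kernel is continuous in $\tau$ outside the null set $\{y-y'+\sqrt\tau\max(\xi-\xi')=1\}$. Thus $\K_{g,\tau}$ is continuous in Hilbert--Schmidt norm. For fixed $\tau$ it extends holomorphically to $\operatorname{Re}g>0$, since $w$ does and the indicator function does not depend on $g$. By the perturbation theory of isolated simple eigenvalues \cite[Chs.~IV, VII]{Kato}, $d$ is continuous on $(0,\infty)\times[0,\infty)$ and real-analytic in $g$.

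By \eqref{eq:D} and $\E y_0^2\le\sigma^2$ we have, as in \cite{BL},
\begin{equation}\label{eq:low}
 d(g,\tau)\ge1-2\pi^2\sigma^2,\qquad\sigma^2=\frac{v\coth v}{2g}\le\frac{1+v}{2g},\qquad v=\sqrt{g\tau/2}.
\end{equation}

(i) For fixed $\tau$, \eqref{eq:low} shows that $d(g,\tau)>0$ for large $g$. By analyticity, $d(\cdot,\tau)$ has finitely many zeros in $[\tau/R^3,\infty)$. Since $g=\tau/\rho^3$, this is the first claim. The zero set of $\cD$ is closed by continuity, and it is a null set by Fubini's theorem.

(ii) By \eqref{eq:low}, there is a $g_1>\eps$ such that $d>0$ for $g\ge g_1$ and $0<\tau\le1$. By Theorem~\ref{thm:classical}, $d(g,0)\ge e^{-\pi^2/\eps}$ for $g\ge\eps$. The claim follows from the uniform continuity of $d$ on $[\eps,g_1]\times[0,1]$.
\end{proof}

\appendix
\section{Ornstein--Uhlenbeck loops}

Let $\mu_{yy}$ be the non-normalized Brownian bridge measure from $y$ to $y$ in time $\tau$. The loop measure is
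\[
 \nu(\dd\gamma)=\frac1{c_\tau}\exp\Bigl(-\frac{\kappa^2}2\int_0^\tau\gamma(t)^2\,\dd t\Bigr)\int_\R\mu_{yy}(\dd\gamma)\,\dd y .
\]
By Mehler's formula (compare \cite[App.~A]{JJ}), it is the centered Gaussian probability measure with covariance
\[
 \int\gamma(s)\gamma(t)\,\dd\nu=\frac{\cosh\bigl(\kappa(\tau/2-|t-s|)\bigr)}{2\kappa\sinh(\kappa\tau/2)} .
\]
In particular, $\gamma(0)$ has variance $\sigma^2$.

\begin{prop}\label{prop:ou}
We have $\int\sup_{t\le1\wedge\tau}\gamma(t)_+\,\dd\nu\le\sigma+1$. For every $M$ there is a constant $C=C(M,\kappa,\tau_0)$ such that, for all $\tau\ge\tau_0$ and $|u|\le M$,
\[
 \nu\bigl(|\gamma(t)-u|<\tfrac14\text{ for all }t\bigr)\ge e^{-C\tau}.
\]
\end{prop}

\begin{proof}
The variance of $\gamma(t)-\gamma(s)$ is at most $|t-s|$. Comparison with Brownian motion by the Sudakov--Fernique inequality bounds the mean of $\sup_{t\le1\wedge\tau}(\gamma(t)-\gamma(0))$ by $1$. This gives the first claim. The probability in the second claim equals $c_\tau^{-1}\Tr e^{-\tau h}$, where $h$ is the harmonic oscillator with Dirichlet conditions on $(u-\frac14,u+\frac14)$. The lowest eigenvalue of $h$ is at most $2\pi^2+\kappa^2(M+1)^2/2$, and $c_\tau^{-1}\ge2\sinh(\kappa\tau_0/2)$.
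\end{proof}

\end{document}
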